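\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Counting characteristic values]{Counting characteristic values with a subharmonic test function}
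\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a holomorphic function with values in the compact operators, with $A(0)$ selfadjoint. Bony, Bruneau and Raikov proved that, under a generic condition, the characteristic values of $I-A(z)/z$ are distributed near the origin like the eigenvalues of $A(0)$. We give a short proof of their theorem, with a smaller remainder and for arbitrary domains. The logarithm of the modulus of a finite determinant is integrated against the Laplacian of an explicit test function. This function is subharmonic near the real axis, so that no information on the zeroes or the argument of the determinant is needed. The asymptotics of the magnetic resonances near the Landau levels follow.
\end{abstract}

\maketitle

\section{Introduction}

Near a spectral threshold, the Birman--Schwinger principle often identifies the resonances of a Hamiltonian with the \emph{characteristic values} of a function
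\begin{equation}\label{F}
F(z):=I-\frac{A(z)}{z},
\end{equation}
that is, with the points $z\neq0$ where $F(z)$ has no inverse. Here $A$ is holomorphic near $0$ and compact-valued. Assuming that $A(0)$ is selfadjoint, together with a generic invertibility condition, Bony, Bruneau and Raikov \cite[Theorems 3.1 and 3.7]{BBR14} compared the number of characteristic values near $0$ with the number of eigenvalues of $A(0)$. From this they derived the asymptotic distribution of the resonances of a 3D magnetic Schr\"odinger operator near the Landau levels. Their result has since been applied to Pauli and Dirac operators \cite{Sa13} and to exterior problems \cite{BS16}.

The question is close to the study of weak perturbations of selfadjoint operators, begun by Keldysh \cite{Ke51}. The nearest earlier results are the comparison theorems of Markus and Matsaev for operators \cite{MM82} and for holomorphic pencils \cite{MM85}; see also \cite{Ma88}, and the account of their method in \cite{Sh12}. This method and that of \cite{BBR14} follow the same plan. A finite rank perturbation opens a gap in the unperturbed spectrum where a contour crosses the real axis, and one bounds the variation of the argument of the resulting determinant along the contour. This last step is the hard one, because the determinant may vanish near the crossing. Markus and Matsaev rely on two function-theoretic lemmas, on the number of zeroes and on the argument of a bounded holomorphic function. The authors of \cite{BBR14} rely on a factorization theorem of Sj\"ostrand \cite{Sj97}. In both cases the estimates have to be controlled in terms of the width of the gap.

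In this article we remove that step. We prove directly that the characteristic values $z_j$ near $0$ satisfy
\begin{equation}\label{intro}
\sum_j\psi\Big(\frac{\re z_j}{s}\Big)=\tr\psi\Big(\frac{A(0)}{s}\Big)+o(m_s),\qquad s\searrow0,
\end{equation}
for $\psi\in C_0^\infty(\R\setminus\{0\})$, where $m_s$ is the number of eigenvalues of $A(0)/s$ in a neighborhood of $\supp\psi'$. To this end we extend $\psi$ to a neighborhood of the real axis by
\[
\phi(x+iy)=\psi(x)+y^2\chi(x),
\]
with $\chi\geq0$ chosen so that $\Delta\phi\geq0$ there. After a cut-off in $y$, the error in \eqref{intro} is at most $\frac1{2\pi}\int\ln|\det(I-K)|\,\Delta\phi$, where $K$ has rank at most $m_s$. Near the axis, the sign of $\Delta\phi$ allows us to use only the inequality $\ln|\det(I-K)|\leq\Vert K\Vert_1$. Away from the axis, $K$ is small. This gives the upper bound in \eqref{intro}, and the lower bound is the upper bound for $-\psi$.

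Since the error is $o(m_s)$ and not merely $\cO(m_s)$, it does not matter how the constants depend on $\psi$. Since \eqref{intro} is linear in $\psi$, sectorial domains are reached by a telescoping sum, in place of the pigeonhole choice of cuts made in \cite{BBR14}.

Several ingredients are borrowed. The use of Rouch\'e's theorem for most of the eigenvalues, and of a determinant for those near the boundary, comes from \cite{MM82} and \cite{BBR14}. Lemma \ref{small} is a version of the classical compactness argument of Keldysh, with $\ker A(0)$ treated as in \cite[Lemma 4.1]{BBR14}. Testing $\Delta\ln|f|$ against a cut-off is standard, see e.g.\ \cite{HS08}, \cite{Sj10}, where it is combined with bounds on the number of zeroes and with Harnack's inequality. The fact that an upper bound on $|f|$ suffices where the test function is subharmonic already underlies Jensen's inequality, and adding a multiple of $y^2$ is a familiar way to gain subharmonicity. To our knowledge, the use of such an extension in this problem, and formula \eqref{intro}, are new.

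Section \ref{s2} collects the facts we need from the Gohberg--Sigal theory. The abstract results are stated in Section \ref{s3} and proved in Sections \ref{s4} and \ref{s5}, without using any statement of \cite{BBR14}. Section \ref{s6} deals with magnetic resonances, and Section \ref{s7} contains an example on the size of the remainder.

\section{Characteristic values and test functions}\label{s2}

All operators act in a separable Hilbert space, $\Vert\cdot\Vert_1$ is the trace norm, and $dL$ is the Lebesgue measure on $\C$. For a domain $U\subset\C$, let $\cG(U)$ be the set of meromorphic operator-valued functions $T$ on $U$ such that $T-I$ is compact-valued, the principal parts of $T$ have coefficients of finite rank, and $T$ is invertible at some point. The following facts are classical (see \cite{GS71} and \cite[Chapter 4]{GL09}).

\begin{itemize}
\item $\cG(U)$ is a group under multiplication. Each of its elements is holomorphic and invertible outside a discrete closed subset of $U$.
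\item For $T\in\cG(U)$ and $w\in U$, the \emph{multiplicity}
\[
\mult_T(w):=\frac1{2i\pi}\tr\int_{|z-w|=\rho}T'(z)T(z)^{-1}\,dz,\qquad0<\rho\ll1,
\]
is an integer, and $\mult_{T_1T_2}=\mult_{T_1}+\mult_{T_2}$. If $T$ is holomorphic at $w$, then $\mult_T(w)\geq0$, with equality exactly when $T(w)$ is invertible.
\item (Rouch\'e's theorem.) Let $\omega\Subset U$ be open with smooth boundary. If $T\in\cG(U)$ has no pole on $\partial\omega$ and $\Vert T-I\Vert<1$ there, then $\sum_{w\in\omega}\mult_T(w)=0$.
\end{itemize}

For $T\in\cG(U)$ and a real function $\phi\in C_0^\infty(U)$, we write
\[
\langle T,\phi\rangle:=\sum_{w\in U}\mult_T(w)\,\phi(w),
\]
so that $\langle T_1T_2,\phi\rangle=\langle T_1,\phi\rangle+\langle T_2,\phi\rangle$.

\begin{lemma}\label{test}
Let $T=I-K\in\cG(U)$.

$i)$ If $K$ has no pole on $\supp\nabla\phi$ and $\Vert K\Vert<1$ there, then $\langle T,\phi\rangle=0$.

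$ii)$ If $K=KP$ for a fixed projection $P$ of finite rank, then
\[
\langle T,\phi\rangle=\frac1{2\pi}\int\ln|\det T|\,\Delta\phi\,dL.
\]
\end{lemma}

\begin{proof}
$i)$ By Sard's theorem, for almost every $t>0$ the sets $\{\phi>t\}$ and $\{\phi<-t\}$ have smooth boundaries contained in $\supp\nabla\phi$. By Rouch\'e's theorem, the multiplicities in each set add up to $0$. Integrate with respect to $t$.

$ii)$ The function $f=\det T$ is meromorphic and $f'/f=\tr(T'T^{-1})$. Hence $\mult_T(w)$ is the order of $f$ at $w$, and $\Delta\ln|f|=2\pi\sum_w\mult_T(w)\delta_w$ in the sense of distributions.
\end{proof}

Finally, a finite rank operator $K$ satisfies
\begin{equation}\label{det}
\ln|\det(I-K)|\leq\Vert K\Vert_1,\qquad\text{and}\qquad\ln|\det(I-K)|\geq-2\Vert K\Vert_1\quad\text{if }\Vert K\Vert\leq\tfrac12.
\end{equation}
The first inequality is in \cite[Section IV.1]{GK69}. The second is the first applied to $(I-K)^{-1}=I+K(I-K)^{-1}$.

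\section{Counting estimates: abstract results}\label{s3}

Let $\D\subset\C$ be a domain containing $0$, and let $A$ be holomorphic on $\D$ with values in the compact operators. Put $A_0:=A(0)$, and let $\Pi_0$ be the orthogonal projection onto $\ker A_0$. Our hypothesis is that of \cite{BBR14}:
\begin{equation}\label{H}
A_0\text{ is selfadjoint, and }G:=I-A'(0)\Pi_0\text{ is invertible.}
\end{equation}
We denote by $\cN(\Omega)$ the number of characteristic values of \eqref{F} in $\Omega\subset\D\setminus\{0\}$, and by $n(\Lambda)$ the number of eigenvalues of $A_0$ in $\Lambda\subset\R$, both counted with multiplicity. The main result concerns small domains.

\begin{theorem}\label{main}
Assume \eqref{H}. Let $\Omega\subset\C$ be a bounded set with $0\notin\overline\Omega$, and put
\[
J:=\Omega\cap\R,\qquad I_\delta:=(\partial\Omega\cap\R)+[-\delta,\delta].
\]
For every $0<\delta<\dist(0,\Omega)$ there is $s(\delta)>0$ such that
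\[
\big|\cN(s\Omega)-n(sJ)\big|\leq(1+\delta)\,n(sI_\delta),\qquad0<s<s(\delta).
\]
\end{theorem}

The next proposition shows that $\cN$ is well defined, and locates the characteristic values.

\begin{proposition}\label{loc}
Under \eqref{H}, $F\in\cG(\D\setminus\{0\})$, and its characteristic values satisfy
\[
\dist(z,\sigma(A_0))=o(|z|),\qquad z\to0.
\]
In particular $\im z=o(|z|)$. If $\pm A_0$ has only finitely many positive eigenvalues, then no characteristic value near $0$ satisfies $\pm\re z\geq0$.
\end{proposition}

We turn to domains of size $1$. For $\theta>0$, set
\[
\cC_\theta(a,b):=\{x+iy;\ a\leq x\leq b,\ |y|\leq\theta x\}.
\]
Let $\Omega_r$ stand either for the sector $\cC_\theta(r,1)$, assuming $\cC_\theta(0,1)\subset\D$, or for the half-annulus $\{r<|z|\leq r_1,\ \re z>0\}$, assuming $\{|z|\leq r_1\}\subset\D$.

\begin{theorem}\label{sector}
Assume \eqref{H}. For every $0<\delta<1/3$ there is $C_\delta>0$ such that, for $0<r\leq1$,
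\[
\big|\cN(\Omega_r)-n([r,1])\big|\leq\delta\,n([r,1])+(1+\delta)\,n([r(1-\delta),r(1+\delta)])+C_\delta.
\]
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{H}, and that $\nu(r):=n([r,1])\to+\infty$ as $r\searrow0$. Let $\gamma\geq0$.

$i)$ If $\nu(r)=\cO(r^{-\gamma})$, then $\cN(\Omega_{r_k})/\nu(r_k)\to1$ along some sequence $r_k\searrow0$.

$ii)$ If $\nu(qr)/\nu(r)\to q^{-\gamma}$ for every $q>0$, then $\cN(\Omega_r)/\nu(r)\to1$ as $r\searrow0$. This applies when $\nu(r)$ is asymptotic to a positive multiple of $r^{-\alpha}$, $|\ln r|^\alpha$ or $|\ln r|/\ln|\ln r|$, with $\alpha>0$.
\end{corollary}

\begin{remark}
These four statements contain, in this order, Theorem 3.1, Corollary 3.4, Theorem 3.7, and Corollaries 3.9 and 3.11 of \cite{BBR14}. There, $\partial\Omega$ is smooth and transverse to $\R$, and our factors $1+\delta$ and $\delta$ are replaced by $\cO(|\ln\delta|^2)$ and $\cO(\delta|\ln\delta|^2)$. Remainders without logarithms, with an unspecified constant factor, already occur in the Markus--Matsaev theory.
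\end{remark}

\section{Proof of Theorem \ref{main}}\label{s4}

We assume \eqref{H} in this section and the next, and write $\cG$ for $\cG(\D\setminus\{0\})$.

\subsection{Estimate of the perturbation}

Define
\[
F_0(z):=I-\frac{A_0}{z},\qquad B(z):=G^{-1}\Big(\frac{A(z)-A_0}{z}-A'(0)\Pi_0\Big),\qquad R(z):=B(z)F_0(z)^{-1}.
\]
The function $B$ is holomorphic on $\D$ and compact-valued, and $B(0)\Pi_0=0$. Since $\Pi_0F_0=\Pi_0$, we have $GF_0=F_0-A'(0)\Pi_0$, and therefore
\begin{equation}\label{fact}
F=G(F_0-B)=G\,(I-R)\,F_0.
\end{equation}
If $Q=\one_\Sigma(A_0)$ is a spectral projection, then $R(z)Q=zB(z)(z-A_0)^{-1}Q$ has no pole outside $\overline\Sigma$.

\begin{lemma}\label{small}
There is a nondecreasing function $\eps$, with $\eps(t)\to0$ as $t\searrow0$, such that for small $z\neq0$ and every $Q=\one_\Sigma(A_0)$ with $z\notin\overline\Sigma$,
\[
\Vert R(z)Q\Vert\leq\eps(|z|)\Big(1+\frac{2|z|}{\dist(z,\Sigma)}\Big),\qquad
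\Vert R(z)Q\Vert_1\leq\eps(|z|)\sum_{\lambda\in\Sigma}\Big(1+\frac{2|z|}{|z-\lambda|}\Big).
\]
The sum runs over the eigenvalues of $A_0$ in $\Sigma$, repeated according to multiplicity.
\end{lemma}

\begin{proof}
The selfadjoint contractions $D_t:=t(t+|A_0|)^{-1}$ converge strongly to $\Pi_0$ as $t\searrow0$. As $B(0)$ is compact, $B(0)D_t\to B(0)\Pi_0=0$ in norm. By the continuity of $B$,
\[
\eps(t):=\sup_{0<|z|\leq t}\Vert B(z)D_{|z|}\Vert\longrightarrow0.
\]
Now $R(z)Q=B(z)D_{|z|}\,(g_z\one_\Sigma)(A_0)$, where
\[
g_z(\lambda):=\frac{z}{|z|}\,\frac{|z|+|\lambda|}{z-\lambda},\qquad|g_z(\lambda)|\leq1+\frac{2|z|}{|z-\lambda|}.
\]
Both bounds follow from the spectral theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{loc}]
Take $\Sigma=\sigma(A_0)$. If $\eps(|z|)\leq1/3$ and $\dist(z,\sigma(A_0))>3\eps(|z|)|z|$, then $\Vert R(z)\Vert<1$, and $F(z)$ is invertible by \eqref{fact}. This proves the estimate. It applies to small imaginary $z$, so that $F\in\cG$. In the situation of the last assertion, $\dist(z,\sigma(A_0))\geq|z|$ for small $z$ with $\pm\re z\geq0$.
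\end{proof}

\subsection{Reduction to a trace formula}

Fix a disc $\{|z|\leq r_0\}\subset\D$ in which all characteristic values satisfy $|z|\leq2|\re z|$. List these values as $z_j=x_j+iy_j$, repeated according to multiplicity. They can accumulate only at $0$. By Proposition \ref{loc}, for any $M,\eta>0$ and all $s$ small enough,
\begin{equation}\label{strip}
|x_j|\leq Ms\quad\Longrightarrow\quad|y_j|\leq\eta s.
\end{equation}
For a function $\psi:\R\to\R$ vanishing near $0$, consider the difference of finite sums
\[
E_s(\psi):=\sum_j\psi(x_j/s)-\tr\psi(A_0/s).
\]

\begin{proposition}\label{trace}
Let $\psi\in C_0^\infty(\R\setminus\{0\})$ be real, and let $\Lambda\subset\R\setminus\{0\}$ be a compact set whose interior contains $\supp\psi'$. There is $C>0$ such that, for all $s$ small enough,
\[
|E_s(\psi)|\leq C\,\eps(Cs)\,n(s\Lambda).
\]
\end{proposition}

Let us first deduce the theorem from this estimate.

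\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi_+$ and $\psi_-$ be the convolutions of $\one_{J\cup I_{\delta/2}}$ and $\one_{J\setminus I_{\delta/2}}$ with a smooth probability density supported in $[-\delta/4,\delta/4]$. Since $\one_J$ is locally constant outside $\partial\Omega\cap\R$, we have $\psi_\pm\in C_0^\infty(\R\setminus\{0\})$ and
\[
\psi_-\leq\one_J\leq\psi_+,\qquad\psi_+-\psi_-\leq\one_{I_{3\delta/4}},\qquad\supp\psi_\pm'\subset I_{3\delta/4}.
\]
As $\partial\Omega$ is compact, there is $\eta>0$ such that the segment $x+i[-\eta,\eta]$ misses $\partial\Omega$ whenever $x\notin I_{\delta/4}$. For $x\in I_{\delta/4}$, we have $\psi_-(x)=0$ and $\psi_+(x)=1$. In both cases,
\[
\psi_-(x)\leq\one_\Omega(x+iy)\leq\psi_+(x),\qquad|y|\leq\eta.
\]
All three functions vanish for large $|x|$. Thus, by \eqref{strip}, these inequalities hold at every point $z_j/s$ when $s$ is small. Summing over $j$ gives
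\[
E_s(\psi_-)-n(sI_\delta)\leq\cN(s\Omega)-n(sJ)\leq E_s(\psi_+)+n(sI_\delta).
\]
By Proposition \ref{trace} with $\Lambda=I_{7\delta/8}$, we have $|E_s(\psi_\pm)|\leq\delta\,n(sI_\delta)$ for small $s$.
\end{proof}

\begin{remark}
For $\Omega=\cC_\theta(a,b)$, the same $\psi_\pm$ and $\Lambda$ serve when $a$ and $b$ move by at most $\delta/8$. Hence $s(\delta)$ can be chosen uniformly for $(a,b)$ in a compact subset of $\{0<a<b\}$, as in \cite[Remark 3.3]{BBR14}.
\end{remark}

\subsection{Proof of Proposition \ref{trace}}

We begin with the test function.

\begin{lemma}\label{ext}
There are $\eta>0$ and a real function $\phi\in C_0^\infty(\C\setminus\{0\})$, equal to $\psi$ on $\R$, such that

$i)$ $\phi(x+iy)\geq\psi(x)$ and $\Delta\phi(x+iy)\geq0$ for $|y|\leq\eta$;

$ii)$ $S:=\supp\nabla\phi$ is at positive distance from $\R\setminus\Lambda$.
\end{lemma}

\begin{proof}
Cover $\supp\psi'$ by finitely many intervals $]a,b[$ whose closures lie in the interior of $\Lambda$. On each of them take $\beta(x)=e^{-1/((x-a)(b-x))}$, extended by $0$. The ratio $\beta''/\beta$ tends to $+\infty$ at $a$ and $b$, so it is bounded below. Hence a large multiple $\chi$ of the sum of these functions satisfies
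\[
\chi\geq|\psi''|,\qquad\chi''\geq-\eta^{-2}\chi,
\]
for some $\eta>0$. With a real $\kappa\in C_0^\infty(\R)$ equal to $1$ near $[-\eta,\eta]$, put
\[
\phi(x+iy):=\big(\psi(x)+y^2\chi(x)\big)\kappa(y).
\]
For $|y|\leq\eta$ we get $\Delta\phi=\psi''+2\chi+y^2\chi''\geq0$, whence $i)$. The compact set $S$ meets $\R$ only within $\supp\chi$, which lies in the interior of $\Lambda$, whence $ii)$.
\end{proof}

Choose $M$ with $\supp\phi\subset\{|w|\leq M\}$, put $\phi_s(z):=\phi(z/s)$, and let $s$ be small. By \eqref{strip} and Lemma \ref{ext} $i)$, we have $\psi(x_j/s)\leq\phi_s(z_j)$ for all $j$. Moreover $F_0'F_0^{-1}=(z-A_0)^{-1}-z^{-1}$, so that $\langle F_0,\phi_s\rangle=\tr\psi(A_0/s)$. Then \eqref{fact} yields
\begin{equation}\label{step1}
E_s(\psi)\leq\langle F,\phi_s\rangle-\langle F_0,\phi_s\rangle=\langle I-R,\phi_s\rangle.
\end{equation}

Let $P:=\one_{s\Lambda}(A_0)$, which has rank $n(s\Lambda)$, and let $X:=R(I-P)$. By Lemma \ref{small}, $I-X$ is invertible at small imaginary points, and so belongs to $\cG$. By the same lemma and Lemma \ref{ext} $ii)$, $X$ has no pole on $sS$, and $\Vert X\Vert\leq1/2$ there if $s$ is small. We factor
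\[
I-R=(I-X)(I-K),\qquad K:=(I-X)^{-1}RP,
\]
and apply Lemma \ref{test} $i)$ to the first factor and Lemma \ref{test} $ii)$ to the second. This gives
\begin{equation}\label{step2}
\langle I-R,\phi_s\rangle=\frac1{2\pi}\int_S\ln\big|\det(I-K(sw))\big|\,\Delta\phi(w)\,dL(w).
\end{equation}

The integrand is at most $2\Vert K(sw)\Vert_1|\Delta\phi(w)|$. Where $\Delta\phi(w)\geq0$, this follows from the first inequality in \eqref{det}. Where $\Delta\phi(w)<0$, we have $|\im w|>\eta$. Lemma \ref{small} then gives $\Vert K(sw)\Vert\leq2\eps(Ms)(1+2M/\eta)\leq1/2$ for small $s$, and the second inequality in \eqref{det} applies.

Since $\Vert K\Vert_1\leq2\Vert RP\Vert_1$ on $sS$, we conclude from \eqref{step1}, \eqref{step2} and Lemma \ref{small} that
\[
E_s(\psi)\leq\frac2\pi\,\eps(Ms)\,\Vert\Delta\phi\Vert_\infty\sum_{\lambda\in s\Lambda}\int_{|w|\leq M}\Big(1+\frac{2M}{|w-\lambda/s|}\Big)dL(w).
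\]
There are $n(s\Lambda)$ integrals, and they are uniformly bounded because $1/|w|$ is locally integrable in the plane. This is the required upper bound. Applying it to $-\psi$ gives the lower bound. \qed

\section{Proof of Theorem \ref{sector} and its corollary}\label{s5}

Put $\Lambda_0:=[1-\delta,1+\delta]$. Below, $C_\delta$ denotes various constants independent of $r$.

\begin{proof}[Proof of Theorem \ref{sector}]
Choose smooth functions $\rho_\pm$ on $\R$ with
\[
\one_{[1+\delta/2,+\infty[}\leq\rho_-\leq\one_{]1,+\infty[},\qquad
\one_{[1-\delta/4,+\infty[}\leq\rho_+\leq\one_{[1-\delta/2,+\infty[}.
\]
Since $y_j=o(|x_j|)$, the inequalities $\rho_-(x_j/r)\leq\one_{\Omega_r}(z_j)\leq\rho_+(x_j/r)$ hold for all $j$ outside a finite set independent of $r$. The number of characteristic values in $\Omega_r\cap\{|z|>r_0\}$ is bounded, and $n(]1,+\infty[)$ is finite. Therefore
\begin{equation}\label{sand}
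\big|\cN(\Omega_r)-n([r,1])\big|\leq n(r\Lambda_0)+\max_\pm|E_r(\rho_\pm)|+C_\delta.
\end{equation}
Apply Proposition \ref{trace} to $\psi(x)=\rho_\pm(x)-\rho_\pm(x/2)$ and $\Lambda=\Lambda_0\cup2\Lambda_0$. We get $s_0>0$ such that
\[
|E_s(\rho_\pm)-E_{2s}(\rho_\pm)|\leq\frac\delta2\big(n(s\Lambda_0)+n(2s\Lambda_0)\big),\qquad0<s\leq s_0,
\]
while $E_s(\rho_\pm)$ is bounded for $s>s_0$. Summing over the values $s=2^kr\leq s_0$, $k\geq0$, we find
\[
|E_r(\rho_\pm)|\leq\delta\sum_{k\geq0}n(2^kr\Lambda_0)+C_\delta\leq\delta\,n(r\Lambda_0)+\delta\,n([r,1])+C_\delta.
\]
The last step uses that, for $\delta<1/3$, the intervals $2^kr\Lambda_0$ with $k\geq1$ are disjoint and contained in $[r,+\infty[$. Inserting this bound in \eqref{sand} proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $\delta$, and put $q:=(1-\delta)/(1+2\delta)$ and $t:=(1+2\delta)r$. Consider the inequality
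\begin{equation}\label{doubling}
\nu(qt)\leq q^{-\gamma-1}\nu(t).
\end{equation}
In case $ii)$ it holds for all small $t$. In case $i)$ it holds for some arbitrarily small $t$: otherwise $\nu(q^kt)\geq q^{-k(\gamma+1)}\nu(t)>0$ for a small $t$ and all $k$, against the growth assumption. When $r$ is small and \eqref{doubling} holds,
\[
n(r\Lambda_0)\leq\nu(qt)-\nu(t)\leq(q^{-\gamma-1}-1)\,\nu(r).
\]
Theorem \ref{sector} then gives $|\cN(\Omega_r)/\nu(r)-1|\leq C\delta+C_\delta/\nu(r)$, with $C$ depending only on $\gamma$. Both claims follow, since $\nu(r)\to+\infty$ and $\delta$ is arbitrarily small.
\end{proof}

\section{Application to magnetic resonances}\label{s6}

For completeness we derive the asymptotics of \cite[Theorem 6.5]{BBR14}; the passage from resonances to characteristic values is unchanged. Let $b>0$, and consider in $L^2(\R^3)$
\[
H_0:=\Big(-i\partial_1+\frac b2x_2\Big)^2+\Big(-i\partial_2-\frac b2x_1\Big)^2-b-\partial_3^2,\qquad H:=H_0+V.
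\]
The potential $V$ is measurable, is not almost everywhere zero, and satisfies
\[
0\leq\pm V(X,x_3)\leq C(1+|X|)^{-m}e^{-N|x_3|},\qquad X=(x_1,x_2),
\]
for a fixed sign and some $m,N>0$. Fix an integer $q\geq0$. Let $p_q$ be the eigenprojection in $L^2(\R^2)$ of the transverse part of $H_0$ at the Landau level $2bq$. Put $W(X):=\frac12\int_\R|V(X,x_3)|\,dx_3$, and let $n_q(r)$ be the number of eigenvalues of $p_qWp_q$ in $[r,+\infty[$.

We use the following description of the resonances, from \cite[Lemma 1, Propositions 3 and 4]{BBR07} (see also \cite[Section 6]{BBR14}). The function given for small $k$ in the first quadrant by
\[
A(ik):=\mp ik\,|V|^{1/2}(H_0-2bq-k^2)^{-1}|V|^{1/2}
\]
extends to a holomorphic compact-valued function on a disc $\D$ centered at $0$. The point $2bq+k^2$ is a resonance of $H$ exactly when $ik$ is a characteristic value of \eqref{F}, and the multiplicities agree. The operator $\pm A(0)$ is nonnegative and has the same nonzero eigenvalues as $p_qWp_q$.

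\begin{theorem}
Assume that $I-A'(0)\Pi_0$ is invertible, and fix $r_1>0$ smaller than the radius of $\D$. Let $\cN_q(r)$ be the number of resonances $2bq+k^2$ with $r<|k|\leq r_1$.

$i)$ The resonances with $|k|$ small satisfy $\pm\im k\leq0$ and $\re k=o(|k|)$.

$ii)$ $\cN_q(r_\ell)/n_q(r_\ell)\to1$ along some sequence $r_\ell\searrow0$.

$iii)$ $\cN_q(r)/n_q(r)\to1$ as $r\searrow0$ in each of the following cases:
\begin{itemize}
\item $W\in C^1(\R^2)$, and $W(X)=w_0(X/|X|)|X|^{-m}(1+o(1))$ and $\nabla W(X)=\cO(|X|^{-m-1})$ at infinity, with $w_0\geq0$ continuous and not identically zero;
\item $\ln W(X)=-\mu|X|^{2\beta}(1+o(1))$ at infinity, with $\mu,\beta>0$;
\item $W$ has compact support and a positive lower bound on a nonempty open set.
\end{itemize}
\end{theorem}

\begin{proof}
Part $i)$ is Proposition \ref{loc}. The function $z\mapsto\pm A(\pm z)$ also satisfies \eqref{H}. For this function, with $\Omega_r$ the half-annulus, we have $\cN_q(r)=\cN(\Omega_r)+\cO(1)$ and $n_q(r)=\nu(r)+\cO(1)$.

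The range of $p_q$ is infinite-dimensional and consists of real analytic functions. So $p_qWp_q$ is injective on it, and $n_q(r)\to+\infty$. For large $p$ we have $W\in L^p(\R^2)$, hence $p_qWp_q$ belongs to the $p$th Schatten class \cite[Lemma 5.1]{Ra90}, and $n_q(r)=\cO(r^{-p})$. Corollary \ref{cor} $i)$ gives $ii)$.

In the first case of $iii)$, $n_q(r)$ is asymptotic to a positive multiple of $r^{-2/m}$ \cite[Theorem 2.6]{Ra90}. In the other two it is asymptotic to a positive multiple of $|\ln r|^{1/\beta}$ if $\beta\leq1$, and of $|\ln r|/\ln|\ln r|$ if $\beta>1$ or the support is compact \cite{RW02}. Corollary \ref{cor} $ii)$ gives $iii)$.
\end{proof}

\section{Sharpness of the remainder}\label{s7}

None of the hypotheses on $A$ can be dropped, by the examples of \cite[Section 7]{BBR14}. We add that the factor $1+\delta$ in Theorem \ref{main} cannot be replaced by a number less than $1$. Let $A_0$ be the diagonal operator on $\ell^2$ with entries $\lambda_k=10^{-k}$, $k\geq1$, and let $A(z)=(1+z)A_0$. Then $\Pi_0=0$, so \eqref{H} holds, and the characteristic values are the points $\lambda_k/(1-\lambda_k)$, all simple. Take for $\Omega$ the open disc with diameter $]1,2[$. For $\delta<1/2$ and $s=\lambda_k$,
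\[
\cN(s\Omega)=1,\qquad n(sJ)=0,\qquad n(sI_\delta)=1.
\]

\begin{thebibliography}{99}

\bibitem{BBR07} J.-F. Bony, V. Bruneau and G. Raikov, \emph{Resonances and spectral shift function near the Landau levels}, Ann. Inst. Fourier \textbf{57} (2007), 629--671.

\bibitem{BBR14} J.-F. Bony, V. Bruneau and G. Raikov, \emph{Counting function of characteristic values and magnetic resonances}, Comm. Partial Differential Equations \textbf{39} (2014), 274--305; arXiv:1109.3985.

\bibitem{BS16} V. Bruneau and D. Sambou, \emph{Counting function of magnetic resonances for exterior problems}, Ann. Henri Poincar\'e \textbf{17} (2016); arXiv:1505.06026.

\bibitem{GK69} I. Gohberg and M. G. Krein, \emph{Introduction to the theory of linear nonselfadjoint operators}, Transl. Math. Monogr., vol. 18, Amer. Math. Soc., 1969.

\bibitem{GL09} I. Gohberg and J. Leiterer, \emph{Holomorphic operator functions of one variable and applications}, Oper. Theory Adv. Appl., vol. 192, Birkh\"auser, 2009.

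\bibitem{GS71} I. Gohberg and E. I. Sigal, \emph{An operator generalization of the logarithmic residue theorem and Rouch\'e's theorem}, Mat. Sb. \textbf{84(126)} (1971), 607--629.

\bibitem{HS08} M. Hager and J. Sj\"ostrand, \emph{Eigenvalue asymptotics for randomly perturbed non-selfadjoint operators}, Math. Ann. \textbf{342} (2008), 177--243.

\bibitem{Ke51} M. V. Keldysh, \emph{On the characteristic values and characteristic functions of certain classes of non-self-adjoint equations}, Dokl. Akad. Nauk SSSR \textbf{77} (1951), 11--14.

\bibitem{Ma88} A. S. Markus, \emph{Introduction to the spectral theory of polynomial operator pencils}, Transl. Math. Monogr., vol. 71, Amer. Math. Soc., 1988.

\bibitem{MM82} A. S. Markus and V. I. Matsaev, \emph{Comparison theorems for spectra of linear operators and spectral asymptotics}, Tr. Mosk. Mat. Obs. \textbf{45} (1982), 133--181.

\bibitem{MM85} A. S. Markus and V. I. Matsaev, \emph{A theorem on comparison of spectra, and spectral asymptotics for a Keldysh pencil}, Math. USSR-Sb. \textbf{51} (1985), 389--404.

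\bibitem{Ra90} G. Raikov, \emph{Eigenvalue asymptotics for the Schr\"odinger operator with homogeneous magnetic potential and decreasing electric potential. I}, Comm. Partial Differential Equations \textbf{15} (1990), 407--434.

\bibitem{RW02} G. Raikov and S. Warzel, \emph{Quasi-classical versus non-classical spectral asymptotics for magnetic Schr\"odinger operators with decreasing electric potentials}, Rev. Math. Phys. \textbf{14} (2002), 1051--1072.

\bibitem{Sa13} D. Sambou, \emph{R\'esonances pr\`es de seuils d'op\'erateurs magn\'etiques de Pauli et de Dirac}, Canad. J. Math. \textbf{65} (2013); arXiv:1201.6552.

\bibitem{Sh12} A. A. Shkalikov, \emph{Eigenvalue asymptotics of perturbed self-adjoint operators}, Methods Funct. Anal. Topology \textbf{18} (2012), 79--89; arXiv:1202.5204.

\bibitem{Sj97} J. Sj\"ostrand, \emph{A trace formula and review of some estimates for resonances}, Microlocal analysis and spectral theory (Lucca, 1996), Kluwer, 1997, 377--437.

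\bibitem{Sj10} J. Sj\"ostrand, \emph{Counting zeros of holomorphic functions of exponential growth}, J. Pseudo-Differ. Oper. Appl. \textbf{1} (2010); arXiv:0910.0346.

\end{thebibliography}

\end{document}
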